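# Tweedie calculus without identifiability: sharp stability and minimax rates for posterior moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Torres's Tweedie calculus expresses posterior expectations through the observed density. It assumes that the noise characteristic function φ is nonzero almost everywhere and that a quotient by φ defines a continuous functional. We remove both assumptions for posterior moments. Under decay and smoothness conditions on the noise density alone, posterior moments are Hölder functions of the observed law in total variation, even when the prior is not identifiable. We find the sharp Hölder and minimax exponents, and one explicit formula attains the minimax exponent in all cases. Conversely, among targets of polynomial growth, only polynomials admit such a theorem, and the continuity required by Torres fails for generic smooth noise, already for the posterior mean.

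## 1. Setting and previous results

Let $Y=X+V$ in $\mathbb R^d$, where $X\sim\mu$ is independent of $V$, and $V$ has a known density $f$. Write
$$\hat u(\omega)=\int e^{i\omega\cdot v}u(v)\,dv,\qquad \varphi=\hat f,\qquad p_\mu=f*\mu,\qquad \langle v\rangle=(1+|v|^2)^{1/2}.$$
The standard Gaussian density is $\phi$, and $H^s$ is the $L^2$ Sobolev space.

Fix a point $y$ and a real function $g$. Put $G(v)=g(y-v)$ and $\lambda(x)=g(x)f(y-x)$. For a finite signed measure $\nu$ and a prior $\mu$, define
$$N(\nu)=\int\lambda\,d\nu=((Gf)*\nu)(y),\qquad \Theta(\mu)=\frac{N(\mu)}{p_\mu(y)}=\mathbb E[g(X)\mid Y=y].$$
A *Tweedie functional* is a linear map $T$ on the mixtures $f*\nu\in L^1$ such that $T[f*\nu]=N(\nu)$. It is unique if it exists.

The most general results I know are those of Torres [1], who builds on Raphan and Simoncelli [2]. They assume $\lambda\in C_0$ and
$$\varphi\ne0\quad\text{a.e.}\tag{I}$$

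* **[1, Theorem 1].** $T$ exists and is continuous for the norm $\|f*\nu\|:=\|\nu\|_{TV}$. This norm measures the distance between priors, so it gives no control in terms of the distance between observed laws.
* **[1, Theorem 2].** Let $f\in C_0^k$ and $\|p\|_{\Xi^k}=\|p\|_1+\max_{|\alpha|\le k}\|\partial^\alpha p\|_\infty$. Suppose that $\hat\lambda(\omega)=Q(\omega)\varphi(-\omega)$, that $\langle\omega\rangle^{-j}Q\in L^1$ for some $j$, and that the inverse Fourier transform of $Q$ is $\Xi^k$-continuous. Then its continuous extension gives $T$.

Three other lines of work are relevant.

* Pensky [3] and Benhaddou and Pensky [4] give empirical Bayes risk bounds for specified univariate families, including polynomial $g$ in [3].
* For Gaussian noise and bounded priors, sharp near-parametric regret is known for the mean (Chen and Wu [5]) and for every moment (Kang, Polyanskiy and Teh [6]).
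* Hall and Meister [7] and Belomestny and Goldenshluger [8] treat density deconvolution when the zeros of $\varphi$ have a prescribed structure.

I know of no earlier sharp bound that holds uniformly over noise laws with no restriction on where $\varphi$ is small.

## 2. Results

### Existence

**Theorem A.** *Let $f$ be a probability density. Condition (I) is not assumed.*

**(a)** *If $\lambda\in C_0$, the following are equivalent:*

1. *$T$ exists.*
2. *There are Schwartz functions $K_j$ with $\int K_jp_\mu\to N(\mu)$ uniformly over all priors.*
3. *$N(\mu)$ is a uniformly continuous function of $p_\mu\in L^1$.*

**(b)** *Let $f\in C_0^k$. Then $T$ exists and is $\Xi^k$-continuous if and only if $\lambda(x)=U[f(\cdot-x)]$ for all $x$, where*
$$U[p]=\int bp+\sum_{|\alpha|\le k}\int\partial^\alpha p\,d\sigma_\alpha$$
*for some $b\in L^\infty$ and finite signed measures $\sigma_\alpha$. In that case $T=U$ on mixtures.*

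**(c)** *If $g$ is a polynomial of degree $m$ and $\langle v\rangle^mf\in L^2\cap C_0$, then $T$ always exists, and*
$$\widehat{(Gf)*\nu}=\mathbf 1_{\{\varphi\ne0\}}\,\frac{G(-i\partial)\varphi}{\varphi}\;\widehat{f*\nu}\qquad\text{a.e.}$$

Parts (a) and (b) are short duality arguments that turn the two theorems of [1] into equivalences. Part (c) applies even when $\varphi$ has compact support, in which case the prior is not identifiable.

### The main theorem

Let $\mathcal F(s,\beta,L)$ be the set of continuous probability densities with $\|\langle v\rangle^sf\|_{H^\beta}\le L$. Let $\mathcal P_\eta(f)$ be the set of all priors with $p_\mu(y)\ge\eta$. For independent observations $Y_1,\dots,Y_n\sim p_\mu$, the minimax risk is
$$\mathcal R_n(f,\eta)=\inf_{\tilde\Theta}\ \sup_{\mu\in\mathcal P_\eta(f)}\big(\mathbb E|\tilde\Theta-\Theta(\mu)|^2\big)^{1/2}.$$

We use ridge regularization, an idea used for deconvolution in [7]. For a polynomial $P$, set
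$$K_{P,n}(z)=\frac1{(2\pi)^d}\int e^{i\omega\cdot(z-y)}\,\frac{\widehat{Pf}(\omega)\,\overline{\varphi(\omega)}}{|\varphi(\omega)|^2+n^{-1}\langle\omega\rangle^{-d}}\,d\omega,\tag{1}$$
$$S_P=\frac1n\sum_{j=1}^nK_{P,n}(Y_j),\qquad \Theta_n=\frac{S_G}{\max\{S_1,\eta\}}.$$
The estimator does not use $s$, $\beta$ or $L$.

**Theorem B.** *Let $g$ be a polynomial of degree $m\ge1$. Let $s>\max\{m,d/2\}$, $\beta>d/2$ and $L,\eta>0$. Put*
$$\theta=\min\Big\{\frac1m,\ 1-\frac ms\Big\},\qquad \kappa_1=\frac{2\beta-d}{2\beta+d},\qquad \kappa_2=1-\frac d{2\beta},$$
$$\Omega_i(\delta)=\begin{cases}\delta^{\min\{\theta,\kappa_i\}},&\theta\ne\kappa_i,\\ \delta^\theta\log(e/\delta),&\theta=\kappa_i.\end{cases}$$
*There is $C=C(d,G,s,\beta,L,\eta)$ such that (a) and (b) hold for every $f\in\mathcal F(s,\beta,L)$.*

**(a) Stability.** *If two priors satisfy $\|p_\mu-p_{\mu'}\|_1\le\delta$ with $0<\delta\le1$, then*
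$$|T[p_\mu]-T[p_{\mu'}]|\le C\,\Omega_1(\delta).$$
*The same bound holds for $|\Theta(\mu)-\Theta(\mu')|$ when $\mu,\mu'\in\mathcal P_\eta(f)$.*

**(b) Formula and rate.** *Uniformly over all priors, $T[p_\mu]=\lim_n\int K_{G,n}\,p_\mu$. Moreover,*
$$\sup_{\mu\in\mathcal P_\eta(f)}\big(\mathbb E|\Theta_n-\Theta(\mu)|^2\big)^{1/2}\le C\,\Omega_2(n^{-1/2}).$$

**(c) Sharpness.** *There are $L_0,\eta_0,c>0$ such that the following holds for $L\ge L_0$ and $\eta\le\eta_0$. For every small $\delta$ there are $f\in\mathcal F(s,\beta,L)$ and $\mu,\mu'\in\mathcal P_\eta(f)$ with*
$$\|p_\mu-p_{\mu'}\|_1\le\delta,\qquad|\Theta(\mu)-\Theta(\mu')|\ge c\,\delta^{\min\{\theta,\kappa_1\}}.$$
*For every large $n$,*
$$\sup_{f\in\mathcal F(s,\beta,L)}\mathcal R_n(f,\eta)\ge c\,n^{-\min\{\theta,\kappa_2\}/2}.$$
*Both lower bounds are attained by noise laws satisfying (I).*

Thus the worst-case minimax rate is
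$$n^{-\frac12\min\left\{\frac1m,\ 1-\frac ms,\ 1-\frac d{2\beta}\right\}},$$
up to one logarithm when $\theta=\kappa_2$. The three terms come from zeros of $\varphi$, tails of $f$, and roughness of $f$. Assuming (I) does not improve the exponent.

For the posterior mean, the theorem covers all eleven noise families in [1, Table 1] throughout their stated parameter ranges. For Cauchy noise, take $1<s<3/2$.

**Corollary.** *For every Schwartz noise density, the posterior mean can be estimated at rate $n^{-1/2+\varepsilon}$ for each $\varepsilon>0$. A posterior moment of order $m\ge2$ can be estimated at rate $n^{-1/(2m)}$. This last rate is exact, for small $\eta$, for one fixed noise: a Gaussian plus an independent $\mathrm{Binomial}(m,\frac12)$ variable along a suitable direction.*

The upper bounds follow by taking $s$ and $\beta$ large. The lower bound is proved in §6.2.

### The converse

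Let $\mathcal D$ be the set of Schwartz probability densities. It is closed in the Schwartz space, so it is a Baire space. *Generic* means on a dense $G_\delta$ subset of $\mathcal D$.

**Theorem C.** *Let $g$ be Borel with at most polynomial growth. A generic $f\in\mathcal D$ satisfies (I), and the following hold.*

**(a)** *If $g$ is not a.e. constant, then for generic $f$ the functional $T$ is not $\Xi^k$-continuous for any $k$.*

**(b)** *If $g$ is not a.e. equal to a polynomial, then $T$ fails to exist for a dense set of $f$. Moreover, given any positive sequence $r_n\to0$, for generic $f$ there is $\eta>0$ with $\mathcal R_n(f,\eta)>r_n$ infinitely often.*

So for posterior moments, [1, Theorem 2] applies only to a meagre subset of $\mathcal D$, whereas Theorem B applies to all of $\mathcal D$.

**Scope.** The risks here are pointwise in $y$, and sharpness in Theorem B refers to the worst noise in the class. The Gaussian regret bounds of [5, 6] concern a different loss and are not improved. I do not determine the logarithmic factor when $\theta=\kappa_i$.

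## 3. Proof of Theorem A

**(a)** Each $K_j$ is bounded, so (2) implies (3).

Assume (3), and let $f*\nu=0$. Then $\nu(\mathbb R^d)=0$, so $\nu$ is a multiple of the difference of two priors with the same marginal. Hence $N(\nu)=0$, which gives (1).

Assume (1). The functions $x\mapsto\int K(z)f(z-x)\,dz$, with $K$ Schwartz, form a subspace of $C_0$ whose annihilator is $\{\nu:f*\nu=0\}$. Every such $\nu$ annihilates $\lambda$. By Hahn–Banach, $\lambda$ lies in the uniform closure of this subspace, which gives (2).

**(b)** If $\lambda$ has the stated form, differentiation under the integral and Fubini give $U[f*\nu]=N(\nu)$.

Conversely, embed the mixtures in $L^1\oplus\bigoplus_{|\alpha|\le k}C_0$ by $p\mapsto(p,(\partial^\alpha p)_\alpha)$. A $\Xi^k$-continuous $T$ extends to this space by Hahn–Banach. By the Riesz theorems the extension has the form $U$. Now take $\nu=\delta_x$.

**(c)** We have $\varphi\in H^m$. The gradient of a $W^{1,1}_{\rm loc}$ function vanishes a.e. on its zero set [9, Lemma 7.7]. Apply this repeatedly to real and imaginary parts. It gives $\partial^\alpha\varphi=0$ a.e. on $\{\varphi=0\}$ for $|\alpha|\le m$.

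Hence $\widehat{Gf}=G(-i\partial)\varphi$ vanishes a.e. on that set, which proves the formula. Since $(Gf)*\nu$ is continuous and in $L^2$, the formula determines it everywhere from $f*\nu$. ∎

**Example.** Part (b) covers cases that [1, Theorem 2] does not. Let $d=1$, $g(x)=x$ and $f=v^2\phi=\phi''+\phi$. The quotient $Q$ has nonintegrable poles at $\pm1$. However, $b(t)=\operatorname{sgn}(t)\cos t$ satisfies $b''+b=2\delta_0'$. So $b*f=2\phi'$ and $f'+b*f=-vf$. Therefore
$$\mathbb E[X\mid Y=y]=y+\frac{p_\mu'(y)+(b*p_\mu)(y)}{p_\mu(y)}.$$

## 4. A sublevel inequality

Theorem B rests on a quantitative form of the fact that derivatives vanish on the zero set. Throughout this section $m\ge1$ is an integer, $s>m$, and $\theta=\min\{1/m,1-m/s\}\in(0,1)$.

**Lemma 1.** *For real $u\in C_c^\infty(-3,3)$ and $\varepsilon>0$,*
$$\int_{\{|u|<\varepsilon\}}|u^{(m)}|\le C_{m,s}\,\varepsilon^\theta\|u\|_{H^s}^{1-\theta}.$$

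For $m=1$, with a Hölder norm in place of $H^s$, this follows from known results on the regularity of roots [10, 11], which suggested the lemma. The divided-difference step below adapts the standard proof of van der Corput's sublevel estimate; see [12].

*Proof.* If $m\ge2$, replace $s$ by $\min\{s,m^2/(m-1)\}$. This leaves $\theta$ unchanged and does not increase the norm. Normalize $\|u\|_{H^s}=1$, and put
$$w=u^{(m)},\qquad r=s-m,\qquad I=(-\pi,\pi),\qquad E=\{x\in I:|u(x)|<\varepsilon\}.$$
Then $\theta=r/s\le1/m$ and $\|w\|_{H^r}\le1$.

**Case 1: $m=1$ or $r\le1/2$.** Fix $\tau,K>0$. Let $w_K$ be the sum of the terms of frequency at most $K$ in the Fourier series of $w$ on $I$, and let $\varrho=(w-w_K)\mathbf 1_I$. Since $w$ is supported in $[-3,3]$, its periodic $H^r$ norm is at most $C$. Thus $\|\varrho\|_2\le CK^{-r}$.

Let $\mathcal M$ be the uncentered Hardy–Littlewood maximal operator, and let $Z=\{\mathcal M\varrho>\tau/(4m)\}$. The maximal inequality gives
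$$|Z|\le C\tau^{-2}K^{-2r}.$$
On $I\setminus Z$ we have $|\varrho|\le\tau/4$. Hence $\{|w|>\tau\}\setminus Z$ is contained in $\{x\in I:|w_K|>\tau/2\}$.

This last set has at most $5K$ components. Indeed, $w$ has mean zero, so the set is empty if $K<1$. If $K\ge1$, each of $w_K\pm\tau/2$ has at most $2K$ zeros.

Let $J$ be one component, and suppose that $S=(J\cap E)\setminus Z$ has positive measure. Put $a=|S|/(4m)$. A maximal $a$-separated subset of $S$ has at least $2m\ge m+1$ points. Choose $x_0<\dots<x_m$ among them. The divided difference satisfies
$$|u[x_0,\dots,x_m]|=\Big|\sum_i\frac{u(x_i)}{\prod_{j\ne i}(x_i-x_j)}\Big|\le(m+1)\,\varepsilon a^{-m}.$$
On the other hand, $m!\,u[x_0,\dots,x_m]=\int w\Pi$, where the B-spline $\Pi$ is a probability density on $[x_0,x_m]$ bounded by $m/(x_m-x_0)$ [13, Chapter IX]. Since $w_K$ has constant sign on $J$,
$$\Big|\int w\Pi\Big|\ge\frac\tau2-m\,\mathcal M\varrho(x_0)\ge\frac\tau4.$$
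Therefore $|S|\le C(\varepsilon/\tau)^{1/m}$. Summing over components,
$$|E\cap\{|w|>\tau\}|\le CK(\varepsilon/\tau)^{1/m}+C\tau^{-2}K^{-2r}.$$

In the present case we can choose $b$ with $1-1/m<b<1/(2r)$. For $t\ge1$, take $\tau=t\varepsilon^{r/s}$ and $K=t^{-b}\varepsilon^{-1/s}$. The layer-cake formula gives
$$\int_E|w|\le\varepsilon^{r/s}\Big(2\pi+C\int_1^\infty\big(t^{-b-1/m}+t^{2rb-2}\big)\,dt\Big)\le C\varepsilon^\theta.$$

**Case 2: $m\ge2$ and $1/2<r\le m/(m-1)\le2$.** Let $J$ range over the components of $\{w\ne0\}$, and put $M_J=\sup_J|w|$. By Rolle's theorem, each of $u\pm\varepsilon$ has at most $m$ zeros in $J$. So $E\cap J$ consists of at most $2m+1$ intervals.

For one such interval $J'$, put $\Gamma=\int_{J'}|w|$ and $a=\Gamma/(4M_J)\le|J'|/4$. Choose $\zeta\in C_c^\infty(J')$ with $0\le\zeta\le1$, equal to $1$ at distance at least $a$ from the endpoints, and with $\|\zeta^{(m)}\|_1\le Ca^{1-m}$. Since $w$ has constant sign on $J'$,
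$$\frac\Gamma2\le\Big|\int\zeta w\Big|=\Big|\int\zeta^{(m)}u\Big|\le C\varepsilon a^{1-m}.$$
Thus $\Gamma^m\le C\varepsilon M_J^{m-1}$, and
$$\int_{E\cap J}|w|\le C\min\{\varepsilon^{1/m}M_J^{1-1/m},\ M_J|J|\}.$$
Take the geometric mean with weights $m\theta$ and $1-m\theta$. Put $b_J=M_J|J|^{-r}$. Since $r(1-\theta)=m\theta$, we get
$$\int_{E\cap J}|w|\le C\varepsilon^\theta M_J^{1-\theta}|J|^{1-m\theta}=C\varepsilon^\theta b_J^{1-\theta}|J|.\tag{2}$$

Let $[w]_{r,J}$ be the homogeneous Sobolev–Slobodeckij seminorm on $J$. Since $1/2<r\le2$, the Poincaré and Sobolev inequalities, rescaled from the unit interval, give an affine function $l$ with
$$\|w-l\|_{L^\infty(J)}\le C|J|^{r-1/2}[w]_{r,J}.$$
Because $w$ vanishes at both endpoints of $J$, the same bound holds for $l$, and hence for $M_J$. The squared seminorms are superadditive over disjoint intervals, so
$$\sum_Jb_J^2|J|\le C\sum_J[w]_{r,J}^2\le C.$$
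Also $\sum_J|J|\le6$. Summing (2) and applying Hölder's inequality finishes the proof. ∎

**Lemma 2.** *Let $u\in H^s(\mathbb R^d;\mathbb C)$ be supported in a ball of radius $5/2$. For $|\alpha|\le m$ and $\varepsilon>0$,*
$$\int|\partial^\alpha u|\,\frac{\varepsilon}{\varepsilon+|u|}\le C\min\big\{\|u\|_{H^s},\ \varepsilon^\theta\|u\|_{H^s}^{1-\theta}\big\}.$$

*Proof.* Center the ball at $0$ and normalize $\|u\|_{H^s}=1$. The first bound follows from Cauchy–Schwarz, so we may assume $\varepsilon\le1$. For $\alpha=0$ the integrand is at most $\varepsilon$. The exponent $\min\{1/k,1-k/s\}$ decreases with $k$, so it suffices to treat $|\alpha|=m$.

The operator $\partial^\alpha$ is a finite linear combination of $m$-th directional derivatives. Also $|u|\ge|\operatorname{Re}u|$ and $|u|\ge|\operatorname{Im}u|$. After a rotation we may therefore take $u$ real, with $\|u\|_{H^s}\le1$, and $\partial^\alpha=\partial_1^m$. By mollification and Fatou's lemma we may take $u\in C_c^\infty(B(0,3))$.

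Plancherel gives $\int\|u(\cdot,x')\|^2_{H^s(\mathbb R)}\,dx'\le C$. Apply Lemma 1 on each line, and Hölder's inequality over $|x'|<3$. This yields
$$\int_{\{|u|<t\}}|\partial_1^mu|\le Ct^\theta\qquad(t>0).$$
Finally, $\varepsilon/(\varepsilon+|u|)=\int_{|u|}^\infty\varepsilon(\varepsilon+t)^{-2}\,dt$. So the required integral is at most $C\int_0^\infty t^\theta\varepsilon(\varepsilon+t)^{-2}\,dt=C'\varepsilon^\theta$, because $\theta<1$. ∎

## 5. Proof of Theorem B(a) and (b)

### 5.1 Localization

Fix $\Psi\in C_c^\infty(B(0,5/2))$ equal to $1$ on $B(0,2)$. Define $A(\xi)=\|\Psi(\cdot-\xi)\varphi\|_{H^s}$. We first prove the standard estimate
$$\int\langle\xi\rangle^{2\beta}A(\xi)^2\,d\xi\le CL^2.\tag{3}$$

Let $\hat k=\Psi$, $F(x)=\langle x\rangle^sf(x)$, and $a_v(x)=\langle v\rangle^s\langle x\rangle^{-s}k(v-x)$. The function $\Psi(\cdot-\xi)\varphi$ is the Fourier transform of $v\mapsto\int k(v-x)e^{-i\xi\cdot(v-x)}f(x)\,dx$. Hence $A(\xi)^2=c\int|\widehat{a_vF}(\xi)|^2\,dv$, and the left side of (3) equals $c'\int\|a_vF\|_{H^\beta}^2\,dv$.

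Peetre's inequality gives $|\partial_x^\alpha a_v(x)|\le C_\alpha\langle v-x\rangle^{-d}$. By the Leibniz rule, $F\mapsto(a_vF)_v$ is bounded from $H^j$ to $L^2(dv;H^j)$ for every integer $j\ge0$. Interpolation proves (3).

Since $\beta>d/2$ and $s>d/2$, Cauchy–Schwarz and Sobolev embedding give
$$\|A\|_1\le C,\qquad\sup_{B(\xi,2)}|\varphi|\le CA(\xi).\tag{4}$$

In the rest of this section $P\in\{1,G\}$. The function $P\langle v\rangle^{-s}$ and all its derivatives are bounded, so $\|Pf\|_{H^\beta}\le C$. In particular $\widehat{Pf}\in L^1$, $Pf\in C_0$, and $\|Pf\|_\infty\le C$. Likewise $\langle v\rangle^mf\in L^2\cap C_0$, so $T$ exists by Theorem A(c).

### 5.2 The basic estimate

Let $a_1=0$ and $a_2=d/2$. For $i\in\{1,2\}$ and $0<\delta\le1$, define
$$\varepsilon(\omega)=\delta\langle\omega\rangle^{-a_i},\qquad W=|\widehat{Pf}|\,\frac{\varepsilon}{\varepsilon+|\varphi|},\qquad b(\xi)=\int_{B(\xi,1)}W.$$
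We claim that
$$\|W\|_1+\|\langle\xi\rangle^{d/2}b\|_2\le C\,\Omega_i(\delta).\tag{5}$$

On $B(\xi,1)$ we have $\varepsilon(\omega)\asymp\varepsilon(\xi)$ and $\varphi=\Psi(\cdot-\xi)\varphi$. Since $\widehat{Pf}=P(-i\partial)\varphi$, Lemma 2 gives
$$b\le C\min\{A,\ \varepsilon^\theta A^{1-\theta}\}.$$

For $\Lambda=1,2,4,\dots$, consider the shell $\Sigma_\Lambda=\{\Lambda\le\langle\xi\rangle<2\Lambda\}$. We have $\|A\|_{L^2(\Sigma_\Lambda)}\le C\Lambda^{-\beta}$ by (3), and $\|\varepsilon\|_{L^2(\Sigma_\Lambda)}\le C\delta\Lambda^{d/2-a_i}$. Put $z_\Lambda=\Lambda^{\beta+d/2-a_i}$, so that $\Lambda^{d/2-\beta}=z_\Lambda^{-\kappa_i}$. Hölder's inequality gives
$$\Lambda^{d/2}\|b\|_{L^2(\Sigma_\Lambda)}\le Cz_\Lambda^{-\kappa_i}\min\{1,(\delta z_\Lambda)^\theta\}.$$

Both $\|W\|_1=c\|b\|_1$ and $\|\langle\xi\rangle^{d/2}b\|_2$ are at most a constant times the sum of the left side over $\Lambda$. The terms with $z_\Lambda>1/\delta$ sum to at most $C\delta^{\kappa_i}$. The remaining terms sum to at most
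$$C\delta^\theta\sum_{z_\Lambda\le1/\delta}z_\Lambda^{\theta-\kappa_i}\le C\,\Omega_i(\delta).$$
This proves (5).

### 5.3 Stability

Take $i=1$ and $\nu=\mu-\mu'$. Then $|\hat\nu|\le2$ and $|\varphi\hat\nu|\le\delta$, so $|\hat\nu|\le3\delta/(\delta+|\varphi|)$. Fourier inversion and (5) give
$$\|(Pf)*\nu\|_\infty\le C\|W\|_1\le C\,\Omega_1(\delta).$$
The case $P=G$ is the bound for $T$. The bound for $\Theta$ follows from both cases, since the numerators are bounded and the denominators are at least $\eta$.

### 5.4 Estimation

Take $i=2$ and $\delta=n^{-1/2}$. The symbol in (1) is
$$Q=\frac{\widehat{Pf}\,\bar\varphi}{|\varphi|^2+\varepsilon^2}.$$
It is integrable, because $|Q|\le n\langle\omega\rangle^d|\widehat{Pf}||\varphi|$ and $Pf,f\in H^\beta$. The kernel $K_{P,n}$ is real, because $Q(-\omega)=\overline{Q(\omega)}$. From $|\varphi|^2+\varepsilon^2\ge(|\varphi|+\varepsilon)^2/2$ we get
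$$|\widehat{Pf}-Q\varphi|\le2W,\qquad|Q|\le2W/\varepsilon.$$

*Bias.* For every prior, $\mathbb ES_P=(2\pi)^{-d}\int e^{-i\omega\cdot y}Q\varphi\hat\mu$. Therefore
$$|\mathbb ES_P-((Pf)*\mu)(y)|\le C\|W\|_1\le C\,\Omega_2(\delta).$$
This proves the limit formula for $T$.

*Variance.* Put $q(\xi)=\int_{B(\xi,1)}|Q|$, so that $q(\xi)\le C\delta^{-1}\langle\xi\rangle^{d/2}b(\xi)$. Use $|\hat p_\mu|\le|\varphi|$, average both variables over unit balls, and apply (4) and Young's inequality:
$$\begin{aligned}\mathbb E\,K_{P,n}(Y)^2&\le\iint|Q(\omega)||Q(\omega')||\varphi(\omega-\omega')|\,d\omega\,d\omega'\\&\le C\iint q(\xi)q(\xi')A(\xi-\xi')\,d\xi\,d\xi'\le C\|q\|_2^2.\end{aligned}$$
By (5), $\operatorname{Var}S_P\le C\delta^2\|q\|_2^2\le C\,\Omega_2(\delta)^2$.

Finally, when $p_\mu(y)\ge\eta$,
$$|\Theta_n-\Theta(\mu)|\le\eta^{-1}|S_G-N(\mu)|+\eta^{-2}\|Gf\|_\infty\,|S_1-p_\mu(y)|.$$
This proves (b). ∎

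## 6. Proof of Theorem B(c)

Translating the priors and keeping $G$ fixed, we may take $y=0$. Let $G_m$ be the top homogeneous part of $G$, and fix a unit vector $\mathbf e$ with $G_m(\mathbf e)\ne0$.

### 6.1 Two-point reduction

Let $\mu_*$ be the prior with density proportional to $\langle x\rangle^{-d-1}$. Call a signed measure $\nu$ *admissible* if $\nu(\mathbb R^d)=0$ and $|\nu|(\mathbb R^d)=1$. It defines two priors
$$\mu_0=\tfrac12(\mu_*+|\nu|),\qquad\mu_1=\mu_0+\tfrac12\nu,$$
both at least $\mu_*/2$. Write $p_0,p_1$ for their marginals and $D(\nu)=(f*\nu)(0)$. Then
$$\Delta:=|\Theta(\mu_1)-\Theta(\mu_0)|=\frac{|N(\nu)-\Theta(\mu_0)D(\nu)|}{2p_1(0)}.\tag{6}$$

All noises in this section lie in one class $\mathcal F(s,\beta,L_0)$. This class is tight, since $\int_{|v|>R}f\le CL_0R^{d/2-s}$. Hence $p_0(z),p_1(z)\ge\eta_0\langle z\rangle^{-d-1}$ for a fixed $\eta_0>0$. As $f$ and $Gf$ are uniformly bounded, (6) gives
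$$\Delta\ge c\big(|N(\nu)|-C|D(\nu)|\big).\tag{7}$$

Put $\chi^2=\int(p_1-p_0)^2/p_0$, so that $\|p_1-p_0\|_1^2\le\chi^2$. Le Cam's two-point inequality [14, Chapter 2] gives, for $\eta\le\eta_0$,
$$\mathcal R_n(f,\eta)\ge\tfrac12\Delta\big(1-\mathrm{TV}(p_0^{\otimes n},p_1^{\otimes n})\big).\tag{8}$$
If $\chi^2\le1/n$, this total variation is at most $\frac12\sqrt{e-1}<\frac23$. Then $\mathcal R_n(f,\eta)\ge\Delta/6$.

### 6.2 Zeros: the exponent $1/m$

Let $B_1,\dots,B_{2\ell+m}$ be independent fair bits, and let $Z$ be an independent standard Gaussian vector. Set
$$X=\Big(\sum_{j\le2\ell}B_j-\ell\Big)\mathbf e,\qquad V=Z+\Big(\sum_{j>2\ell}B_j\Big)\mathbf e,\qquad\sigma=(-1)^{\ell+\sum_{j\le2\ell}B_j}.$$
The noise density $f=2^{-m}\sum_j\binom mj\phi(\cdot-j\mathbf e)$ does not depend on $\ell$. It is Schwartz and satisfies (I). The measure $\nu=\mathbb E[\sigma\,\delta_X]$ is admissible, and $|\nu|$ is the law of $X$.

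Let $B$ be the sum of all the bits. By exchangeability, $\mathbb E[\sigma\mid B]$ is, up to sign, the average of the $\binom{2\ell+m}m$ orthonormal variables $\prod_{j\in J}(-1)^{B_j}$ with $|J|=2\ell$. Since $X+V$ is a function of $(B,Z)$,
$$\chi^2\le\int\frac{(f*\nu)^2}{f*|\nu|}=\mathbb E\big[\mathbb E[\sigma\mid X+V]^2\big]\le\mathbb E\big[\mathbb E[\sigma\mid B]^2\big]=\binom{2\ell+m}m^{-1}\le C\ell^{-m}.$$

Put $c_k=\mathbb P(X=k\mathbf e)=c_{-k}$. Then $c_k\le c_0\sim(\pi\ell)^{-1/2}$, and $c_k/c_0\to1$ for each fixed $k$ as $\ell\to\infty$. For $P\in\{1,G\}$, dominated convergence gives
$$\frac{((Pf)*\nu)(0)}{c_0}\to\sum_{k\in\mathbb Z}(-1)^k(Pf)(k\mathbf e)=2^{-m}\sum_{k\in\mathbb Z}(-1)^k\phi(k\mathbf e)\sum_{j=0}^m(-1)^j\binom mjP((k+j)\mathbf e).$$
The inner sum is an $m$-th finite difference. It equals $0$ for $P=1$ and $(-1)^mm!\,G_m(\mathbf e)$ for $P=G$. By Poisson summation, $\sum_k(-1)^k\phi(k\mathbf e)>0$. So (7) gives $\Delta\ge c\ell^{-1/2}$ for large $\ell$.

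Taking $\ell=\lceil C\delta^{-2/m}\rceil$, we obtain
$$\chi^2\le\delta^2,\qquad\Delta\ge c\,\delta^{1/m}.\tag{9}$$
With $\delta=n^{-1/2}$, this also proves the lower bound in the Corollary.

### 6.3 Tails and roughness

Fix an even Schwartz density $f_0$ with $\operatorname{supp}\hat f_0\subset B(0,1)$. A normalized square of a suitable band-limited function will do. Fix a real even Schwartz function $\psi$ with $\|\psi\|_1=1$, $\hat\psi\ge0$, and $\hat\psi=0$ on $B(0,1)$. By Plancherel, $c_\psi:=\int\phi\psi>0$.

Write $u_h=h^{-d}u(\cdot/h)$. For $R\ge1$ and $0<h\le1$, set
$$t=\tfrac12R^{-s}h^{\beta+d/2},\qquad f=(1-t)f_0+t\,\phi_h(\cdot-R\mathbf e),\qquad\nu(dx)=\psi_h(x+R\mathbf e)\,dx.$$
We have $\|\langle v\rangle^s\phi_h(v-R\mathbf e)\|_{H^\beta}\le CR^sh^{-\beta-d/2}$. This follows from the Leibniz rule for integer $\beta$ and from interpolation in general. Thus $f\in\mathcal F(s,\beta,L_0)$ for a fixed $L_0$. The imaginary part of $\varphi$ is $t\sin(R\mathbf e\cdot\omega)e^{-h^2|\omega|^2/2}$, so (I) holds.

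The measure $\nu$ is admissible, and $\hat\nu=0$ on $B(0,1)$. Hence $f_0*\nu=(Gf_0)*\nu=0$. It follows that $f*\nu=t(\phi*\psi)_h$ and $D(\nu)=th^{-d}c_\psi$. Also, uniformly in $h\le1$,
$$N(\nu)=th^{-d}\int G(R\mathbf e+hz)\phi(z)\psi(z)\,dz=th^{-d}R^m\big(c_\psi G_m(\mathbf e)+O(R^{-1})\big).\tag{10}$$
Use (7) and the lower bound on $p_0$. For $R$ at least a fixed $R_0$,
$$\Delta\ge cR^{m-s}h^{\beta-d/2},\qquad\|p_1-p_0\|_1\le t,\qquad\chi^2\le Ct^2h^{-d}\le CR^{-2s}h^{2\beta}.$$

For small $\delta$, make the following choices.

| Parameters | Closeness | Lower bound on $\Delta$ |
|---|---|---|
| $h=1,\ R=C\delta^{-1/s}$ | $\chi^2\le\delta^2$ | $c\,\delta^{1-m/s}$ |
| $R=R_0,\ h=\delta^{1/(\beta+d/2)}$ | $\Vert p_1-p_0\Vert_1\le\delta$ | $c\,\delta^{\kappa_1}$ |
| $R=R_0,\ h=c\,\delta^{1/\beta}$ | $\chi^2\le\delta^2$ | $c\,\delta^{\kappa_2}$ |

Together with (9), the first two rows prove the stability lower bound. Together with (8) and (9), the first and third rows with $\delta=n^{-1/2}$ prove the minimax lower bound. ∎

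## 7. Proof of Theorem C

Again take $y=0$. Call a function *band-limited* if its spectrum, the support of its Fourier transform, is compact. Band-limited densities are dense in $\mathcal D$, by convolution with a band-limited approximate identity. Compactly supported densities are also dense, by smooth truncation.

**Step 1: (I) is generic.** Consider the set of $f$ with $|\{\varphi=0\}\cap B(0,j)|<1/j$. For such an $f$, the same inequality holds with $\{|\varphi|\le\varepsilon\}$ in place of $\{\varphi=0\}$ for some $\varepsilon>0$. So the set is open. It contains every compactly supported density, since then $\varphi$ is real analytic and not identically zero. Intersect over $j$.

**Step 2: for nonpolynomial $g$, nonexistence is dense.** The tempered distribution $\hat G$ is not supported at the origin. So there is a real Schwartz function $\psi$ with $\hat\psi\in C_c^\infty(\mathbb R^d\setminus\{0\})$ and $\int G\psi\ne0$.

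Choose $\tau>0$ with $\hat\psi=0$ on $B(0,\tau)$, and choose $k\in\mathcal D$ with spectrum in $B(0,\tau)$. Since
$$\iint G(v)\psi(v)k(v-a)\,dv\,da=\int G\psi\ne0,$$
we may translate $k$ so that $\int G\psi k\ne0$.

Let $f_0\in\mathcal D$ be band-limited. Put
$$k^\xi(v)=k(v)(1+\cos(\xi\cdot v)),\qquad\psi^\xi(v)=\psi(v)\cos(\xi\cdot v).$$
For large $|\xi|$, three things hold:

* $k^\xi\in\mathcal D$, and its spectrum lies in $B(0,\tau)\cup B(\xi,\tau)\cup B(-\xi,\tau)$.
* $\widehat{\psi^\xi}$ vanishes on these three balls and on the spectrum of $f_0$.
* $\int Gk^\xi\psi^\xi\ne0$, since it tends to $\frac12\int Gk\psi$ by the Riemann–Lebesgue lemma.

Fix such a $\xi$. Let $f_t=(1-t)f_0+tk^\xi$ and $\nu(dx)=\psi^\xi(-x)\,dx/\|\psi^\xi\|_1$. Spectra of real functions are symmetric, so $f_t*\nu=0$, and $\nu$ is admissible.

For the noise $f_t$, the number $N(\nu)$ is affine in $t$ and nonzero at $t=1$. So it is nonzero for all small $t>0$. For these $t$ no Tweedie functional exists, and $f_t\to f_0$ as $t\to0$.

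**Step 3: no generic rate.** Let $g$ be nonpolynomial. Let $\mathcal U_j$ be the set of $f\in\mathcal D$ for which there are $n\ge j$ and an admissible $\nu$ with
$$\|f*\nu\|_1<1/n,\qquad\Delta>4r_n,$$
where $\Delta$ is given by (6). For fixed $\nu$, both $\|f*\nu\|_1$ and $\Delta$ are continuous in $f$, so $\mathcal U_j$ is open. The noises of Step 2 have $f*\nu=0$ and $\Delta>0$, so $\mathcal U_j$ is dense.

Let $f\in\bigcap_j\mathcal U_j$ and $\eta=\frac12(f*\mu_*)(0)>0$. For each witnessing pair $(n,\nu)$, both priors lie in $\mathcal P_\eta(f)$, and $\mathrm{TV}(p_0^{\otimes n},p_1^{\otimes n})\le\frac n4\|f*\nu\|_1<\frac14$. Inequality (8) then gives $\mathcal R_n(f,\eta)\ge\frac38\Delta>r_n$. This happens for infinitely many $n$, which proves (b).

**Step 4: generic failure of $\Xi^k$-continuity.** The sets
$$\mathcal W_{k,j}=\{f\in\mathcal D:\ |N(\nu)|>j\,\|f*\nu\|_{\Xi^k}\text{ for some }\nu\}$$
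are open. For nonpolynomial $g$ they are dense by Step 2.

Suppose instead that $g$ is a.e. a polynomial of degree $m\ge1$. Given a band-limited $f_0\in\mathcal D$, choose $\psi$ as in §6.3, with $\hat\psi$ vanishing on a ball that contains the spectrum of $f_0$. For $0<t<1$, put
$$f=(1-t)f_0+t\,\phi(\cdot-R\mathbf e),\qquad\nu(dx)=\psi(x+R\mathbf e)\,dx.$$
The computation (10) gives $|N(\nu)|\ge ctR^m$ for large $R$, while $\|f*\nu\|_{\Xi^k}=t\|\phi*\psi\|_{\Xi^k}$. So for one sufficiently large $R$, we have $f\in\mathcal W_{k,j}$ for every $t\in(0,1)$. Letting $t\to0$ shows that $\mathcal W_{k,j}$ is dense.

Intersecting over $k$ and $j$ proves (a). ∎
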